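\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cv}{\ \xrightarrow[n\to\infty]{(d)}\ }

\title{Counting outdegrees in large Galton--Watson trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Th\'evenin's theorem on the fluctuations of the number of vertices with outdegree in a given set along the depth-first and contour explorations of a large Galton--Watson tree. It rests on Fourier inversion in one variable and on a uniform rotation of the tree, which take the place of multivariate local limit theorems and of the Vervaat transform. The same lemma gives in a few lines the joint asymptotic normality of such counts when the tree is conditioned on one of them. We obtain the limiting covariance explicitly and correct the criterion for the variance to vanish.
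\end{abstract}

\section{Introduction}

This note gives a simpler proof of the two main theorems of Th\'evenin \cite{The20}. They describe how many vertices of a large Galton--Watson tree have prescribed outdegrees, and where these vertices lie.

\paragraph*{Motivations.}
Kolchin \cite{Kol86} proved that the number of vertices of a given outdegree in a size-conditioned critical Galton--Watson tree is asymptotically Gaussian. Joint versions are due to Minami \cite{Min05} and Janson \cite{Jan16}. For uniform plane trees, Labarbe \& Marckert \cite{LM07} obtained a functional limit theorem for the number of leaves met along the contour. Th\'evenin extended these results to every critical offspring distribution of finite variance and every set of outdegrees. His proofs, the only ones we know in this generality, estimate the probability that the counts take prescribed values. We shall see that such local estimates on the counts are unnecessary.

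\paragraph*{Counting along an exploration.}
Throughout, $\mu=(\mu_i)_{i\ge0}$ is a probability distribution on $\Z_+$ with mean $1$ and variance $\sigma^2\in(0,\infty)$. For $\cA\subset\Z_+$, put $\mu_\cA=\sum_{i\in\cA}\mu_i$. A vertex $v$ of a plane tree $T$ is an \emph{$\cA$-vertex} if its outdegree $k_v$ lies in $\cA$, and $N^\cA(T)$ is the number of such vertices.

Let $\cT_n$ be a Galton--Watson tree with offspring distribution $\mu$ (a $\mu$-GW tree) conditioned to have $n$ vertices, and list these vertices in lexicographical order as $v_0,\dots,v_{n-1}$. The Lukasiewicz path and the depth-first counting process are
\[
W_j=\sum_{i<j}(k_{v_i}-1),\qquad K^\cA_j=\sum_{i<j}\one_\cA(k_{v_i}),\qquad 0\le j\le n.
\]
The contour exploration goes around the tree from left to right at unit speed. It starts at the root, and stays there from time $2n-2$ on. We write $C_t$ for its height at time $t$, and $N_j^\cA$ for the number of distinct $\cA$-vertices it has met by time $j$. Real indices of $W$, $K^\cA$ and $N^\cA$ are rounded down.

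\begin{thm}[{\cite[Theorem 1.1]{The20}}]\label{thm:process}
Assume that the support of $\mu$ has greatest common divisor $1$. Let $\cA\subset\Z_+$, and define $\gamma_\cA\ge0$ by
\[
\gamma_\cA^2=\mu_\cA(1-\mu_\cA)-\frac1{\sigma^2}\Big(\sum_{i\in\cA}(i-1)\mu_i\Big)^2 .
\]
Let $\e$ be a normalized Brownian excursion and $B$ an independent standard Brownian motion. The following two convergences hold jointly, for the Skorokhod $J_1$ topology:
\begin{align*}
\textup{(i)}\quad&
\left(\frac{W_{nt}}{\sqrt n},\frac{K^\cA_{nt}-nt\mu_\cA}{\sqrt n}\right)_{0\le t\le1}
\cv
\left(\sigma\e_t,\ \frac{\sum_{i\in\cA}(i-1)\mu_i}{\sigma}\,\e_t+\gamma_\cA B_t\right)_{0\le t\le1},\\
\textup{(ii)}\quad&
\left(\frac{C_{2nt}}{\sqrt n},\frac{N^\cA_{2nt}-nt\mu_\cA}{\sqrt n}\right)_{0\le t\le1}
\cv
\left(\frac2\sigma\e_t,\ \frac{\sum_{i\in\cA}i\mu_i}{\sigma}\,\e_t+\gamma_\cA B_t\right)_{0\le t\le1}.
\end{align*}
\end{thm}

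Here is the idea. Subtract from the counting process the multiple of $W$ that leaves a remainder whose steps, before conditioning, are uncorrelated with those of $W$. Read from a uniform vertex, the outdegrees of $\cT_n$ are i.i.d.\ variables conditioned on their sum. We write this conditioning as a Fourier integral. By Donsker's theorem the integrand factorizes in the limit, so the remainder becomes an independent Brownian motion (Lemma \ref{lem:key}). The random rotation is then undone for free, because a rotated excursion reveals by how much it was rotated.

The proof in \cite{The20} combines a bivariate local limit theorem, with its lattice and nondegeneracy conditions, a univariate one, an absolute continuity relation for the Brownian bridge, a time reversal supplemented by an estimate at the endpoint, and Vervaat's theorem \cite{Ver79}. We invoke none of these, and all sets $\cA$ are treated alike. Our inputs are Donsker's theorem, the cyclic lemma, and the classical convergence of $(C,W)$ (Theorem \ref{thm:CW}). The last of these is also quoted in \cite{The20} and involves no counting process. We keep from \cite{The20} the use of cyclic shifts and the time change leading from (i) to (ii).

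The ingredients have a history. Fourier inversion for conditioned sums goes back to Bartlett \cite{Bar38}. Leaving a fraction of the summands aside to control the integral is the method of Le Cam \cite{LC58} and Holst \cite{Hol81}, which Janson \cite{Jan16} used for trees; we apply it to functionals of the whole path. Invariance principles of the type of Lemma \ref{lem:key} were studied by Liggett \cite{Lig70}. The uniform rotation of the Brownian excursion appears in Biane \cite{Bia86}.

\paragraph*{Asymptotic normality of the total counts.}
Given $\cB\subset\Z_+$ with $\mu_\cB>0$, let $\cT_n^\cB$ be a $\mu$-GW tree conditioned to have $n$ $\cB$-vertices. Limits are taken along the values of $n$ for which this event has positive probability. Let $\xi$ have law $\mu$ and, for $\cA\subset\Z_+$, set
\begin{equation}\label{eq:g}
f_\cA=\one_\cA-\frac{\mu_\cA}{\mu_\cB}\one_\cB,\qquad
c_\cA=\frac{\E[(\xi-1)f_\cA(\xi)]}{\sigma^2},\qquad
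g_\cA(i)=f_\cA(i)-c_\cA(i-1).
\end{equation}
By construction, $g_\cA(\xi)$ is centered, square integrable and uncorrelated with $\xi$.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{The20}}]\label{thm:normal}
Let $\cA,\cA_1,\dots,\cA_d\subset\Z_+$. As $n\to\infty$:
\begin{enumerate}
\item[(i)] $\E[N^\cA(\cT_n^\cB)]=n\mu_\cA/\mu_\cB+O(\sqrt n)$.
\item[(ii)] $(N^\cA(\cT_n^\cB)-n\mu_\cA/\mu_\cB)/\sqrt n$ converges in distribution to a centered Gaussian variable of variance $\delta_{\cA,\cB}^2=\E[g_\cA(\xi)^2]/\mu_\cB$. This variance vanishes if and only if $f_\cA(i)$ is a constant multiple of $i-1$ on the support of $\mu$. When the support has at least five points, this is equivalent to
\begin{equation}\label{eq:trivial}
\mu_\cA=0\qquad\text{or}\qquad\mu_{\cA\setminus\cB}=\mu_{\cB\setminus\cA}=0 .
\end{equation}
\item[(iii)] The convergences in \textup{(ii)} for $\cA_1,\dots,\cA_d$ hold jointly. The limit is a Gaussian vector with covariances $\E[g_{\cA_p}(\xi)g_{\cA_q}(\xi)]/\mu_\cB$.
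\end{enumerate}
\end{thm}

In the arXiv version of \cite{The20}, whose numbering we follow, \eqref{eq:trivial} is stated as the criterion for $\delta_{\cA,\cB}=0$ whatever the support. That clause needs the correction made above: see Example \ref{ex:degenerate}.

Theorem \ref{thm:normal} follows from the same Lemma \ref{lem:key}, once the outdegrees are grouped into $n$ blocks, each ending at a $\cB$-vertex. This replaces the large deviation bounds and the summations of multivariate local estimates of \cite[Section 5]{The20}. Related groupings appear in Minami \cite{Min05} and Rizzolo \cite{Riz15}, and the walk stopped at its $n$-th leaf step is used by Kortchemski \cite[Section 6]{Kor12}.

\section{Background on trees and walks}

\paragraph*{Trees and words.}
A $\mu$-GW tree takes the value $T$ with probability $\prod_{v\in T}\mu_{k_v}$. A finite plane tree is determined by its \emph{word}, the list of its outdegrees in lexicographical order. Call $(x_1,\dots,x_p)\in\Z_+^p$ \emph{balanced} if $\sum_j(x_j-1)=-1$. The word of a tree is balanced. Conversely, the cyclic lemma states that for each balanced word there is exactly one $r\in\{0,\dots,p-1\}$ such that $(x_{r+1},\dots,x_p,x_1,\dots,x_r)$ is the word of a tree (see \cite[Proposition 1.1]{LG05} and \cite[Lemma 6.1]{Pit06}).

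\paragraph*{Two invariance principles.}
We use Donsker's theorem in the following form \cite{Bil99}. The linearly interpolated, diffusively rescaled partial sums of i.i.d.\ centered square integrable vectors converge in distribution, for the uniform topology, to a Brownian motion with the same covariance matrix, singular or not. We also use the following classical result; see \cite[Theorem 8.1]{Kor12} for a statement of the joint convergence.

\begin{thm}[Aldous \cite{Ald93}, Marckert \& Mokkadem \cite{MM03}, Duquesne \cite{Duq03}]\label{thm:CW}
Under the assumptions of Theorem \ref{thm:process}, for the $J_1$ topology,
\[
\left(\frac{C_{2nt}}{\sqrt n},\frac{W_{nt}}{\sqrt n}\right)_{0\le t\le1}\cv\left(\frac2\sigma\e_t,\sigma\e_t\right)_{0\le t\le1}.
\]
\end{thm}

Since the limit is continuous, interpolating $W$ linearly changes it by $o(\sqrt n)$ uniformly, in probability, and the convergence then holds for the uniform topology.

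\section{Outdegrees as conditioned independent variables}

\subsection{Reading a tree from a marked vertex}

For a vertex $v$ of a tree $T$, let $D(T,v)$ be the word of $T$ read cyclically, starting just after $v$ and ending at $v$. Let $(\xi_j)_{j\ge1}$ be i.i.d.\ with law $\mu$, and let $\tau_1<\tau_2<\cdots$ be the indices $j$ such that $\xi_j\in\cB$. Put $\tau_0=0$.

\begin{prop}\label{prop:cyclic}
If $V$ is a uniformly chosen $\cB$-vertex of $\cT_n^\cB$, then $D(\cT_n^\cB,V)$ has the law of $(\xi_1,\dots,\xi_{\tau_n})$ conditioned to be balanced.
\end{prop}

\begin{proof}
By the cyclic lemma, $D$ is a bijection from trees with a marked vertex onto balanced words. Trees with $n$ $\cB$-vertices, one of which is marked, correspond to balanced words with $n$ letters in $\cB$, one of which is the last letter. Both laws are carried by these words, and both give such a word $x$ a mass proportional to $\prod_j\mu_{x_j}$.
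\end{proof}

\subsection{The key lemma}

Let $(X_j,Y_j)_{j\ge1}$ be i.i.d., centered and square integrable in $\Z\times\R^d$, with
\[
\E[X_1^2]>0,\qquad \E[X_1Y_1]=0 .
\]
Let $S_k=X_1+\dots+X_k$ and $M_k=Y_1+\dots+Y_k$. Denote by $s_n$ and $m_n$ the functions on $[0,1]$ that interpolate linearly the values $S_k/\sqrt n$ and $M_k/\sqrt n$ at the times $k/n$. We write $\P_n=\P(\,\cdot\mid S_n=-1)$, and consider only those $n$ for which $\P(S_n=-1)>0$.

\begin{lem}\label{lem:key}
Under $\P_n$, the pairs $(s_n,m_n)$ are tight for the uniform topology. In every subsequential limit $(s,m)$, the process $m$ is a Brownian motion with the covariance matrix of $Y_1$, and is independent of $s$. Moreover, $\E_n|M_n|=O(\sqrt n)$.
\end{lem}

\begin{proof}
Let $h$ be the largest integer such that the support of $X_1$ lies in one coset of $h\Z$. Then $S_n+1\in h\Z$ almost surely, so for every integrable random variable $G$,
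\begin{equation}\label{eq:fourier}
\sqrt n\,\E[G\one_{\{S_n=-1\}}]=\frac h{2\pi}\int_{|z|\le\pi\sqrt n/h}\E\big[G\,e^{\ii z(S_n+1)/\sqrt n}\big]\,dz .
\end{equation}
The function $\varphi(y)=|\E e^{\ii yX_1}|$ is continuous, is less than $1$ for $0<|y|\le\pi/h$, and equals $1-\E[X_1^2]y^2/2+o(y^2)$ near $0$. Hence $\varphi(y)\le e^{-ay^2}$ for $|y|\le\pi/h$, for some $a>0$. If $G$ depends on at most $un$ of the first $n$ pairs $(X_j,Y_j)$, with $u<1$, then integrating out the other pairs gives
\begin{equation}\label{eq:dom}
\big|\E\big[G\,e^{\ii z(S_n+1)/\sqrt n}\big]\big|\le\E|G|\;e^{-a(1-u)z^2}\qquad(|z|\le\pi\sqrt n/h).
\end{equation}

\emph{Independence.} By Donsker's theorem, $(s_n,m_n)$ converges under $\P$ to a pair of Brownian motions $(\beta,\beta')$, which are independent because $\E[X_1Y_1]=0$. Fix $t<1$, and let $F$ and $H$ be bounded continuous functionals that depend only on the restriction of a path to $[0,t]$. Take $G=F(s_n)H(m_n)$ in \eqref{eq:fourier}. For large $n$, \eqref{eq:dom} applies with any fixed $u\in(t,1)$, so dominated convergence yields
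\begin{equation}\label{eq:limit}
\sqrt n\,\E[F(s_n)H(m_n)\one_{\{S_n=-1\}}]\longrightarrow I(F)\,\E[H(\beta')],\qquad
I(F)=\frac h{2\pi}\int_\R\E\big[F(\beta)e^{\ii z\beta_1}\big]\,dz .
\end{equation}
In particular $\sqrt n\,\P(S_n=-1)\to I(1)$, which is a positive Gaussian integral. Dividing, we see that any subsequential limit $(s,m)$ under $\P_n$ satisfies
\[
\E[F(s)H(m)]=\frac{I(F)}{I(1)}\,\E[H(\beta')]=\E[F(s)]\,\E[H(\beta')],
\]
where the second equality comes from the case $H=1$ of the first. So on $[0,t]$ the process $m$ is distributed as $\beta'$ and is independent of $s$. By continuity, the same holds on $[0,1]$.

\emph{Tightness.} By \eqref{eq:fourier}, \eqref{eq:dom} and $I(1)>0$, there is a constant $L$ such that
\begin{equation}\label{eq:compare}
\E_n[G]\le L\,\E[G]\quad\text{whenever $G\ge0$ depends on at most $2n/3$ of the first $n$ pairs.}
\end{equation}
For $n\ge3$, this applies to functions of the increments of $(s_n,m_n)$ on $[0,\frac12]$, and also to functions of its increments on $[\frac12,1]$. The modulus of continuity $\omega(\eta)$ of $(s_n,m_n)$ is at most the sum of its moduli on these two intervals. Hence $\P_n(\omega(\eta)>2\varepsilon)\le2L\,\P(\omega(\eta)>\varepsilon)$, and tightness under $\P_n$ follows from tightness under $\P$. Likewise,
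$\E_n|M_n|\le L\,\E|M_{\lfloor n/2\rfloor}|+L\,\E|M_n-M_{\lfloor n/2\rfloor}|=O(\sqrt n)$.
\end{proof}

\section{Outdegrees along an exploration}

We now prove Theorem \ref{thm:process}. In this section we take $\cB=\Z_+$ in \eqref{eq:g}, so that
\[
c_\cA=\frac1{\sigma^2}\sum_{i\in\cA}(i-1)\mu_i,\qquad g_\cA(i)=\one_\cA(i)-\mu_\cA-c_\cA(i-1),\qquad \E[g_\cA(\xi)^2]=\gamma_\cA^2 .
\]
We abbreviate $\kappa_n(t)=(K^\cA_{nt}-nt\mu_\cA)/\sqrt n$.

\subsection{The depth-first order}

Extend a continuous function $x$ on $[0,1]$ with $x(0)=0$ by the rule $x(t+1)=x(t)+x(1)$. For $u\in[0,1]$, define its \emph{rotation} by $\theta_ux(t)=x(u+t)-x(u)$, $0\le t\le1$. The map $(u,x)\mapsto\theta_ux$ is continuous, and $\theta_{1-u}\theta_ux=x$. For fixed $u$, the rotation $\theta_u$ preserves the law of Brownian motion, since it only exchanges two independent pieces of the path.

\begin{proof}[Proof of Theorem \ref{thm:process} (i)]
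Let $w_n$ and $r_n$ interpolate linearly the values $W_j/\sqrt n$ and $\sum_{i<j}g_\cA(k_{v_i})/\sqrt n$ at the times $j/n$. Then $|\kappa_n-c_\cA w_n-r_n|\le1/\sqrt n$. It is therefore enough to show that $(w_n,r_n)$ converges in distribution to $(\sigma\e,\gamma_\cA B)$.

Let $U_n$ be uniform on $\{1/n,2/n,\dots,1\}$ and independent of $\cT_n$. By Proposition \ref{prop:cyclic} with $V=v_{nU_n-1}$, the pair $(\theta_{U_n}w_n,\theta_{U_n}r_n)$ has the law of $(s_n,m_n)$ under $\P_n$, for the steps $(X_j,Y_j)=(\xi_j-1,g_\cA(\xi_j))$. By Theorem \ref{thm:CW} and Lemma \ref{lem:key}, every subsequence has a further subsequence along which
\[
(w_n,\ U_n,\ \theta_{U_n}r_n)\cv(\sigma\e,\ U,\ m).
\]
Here $\e$ is a normalized excursion and $U$ is uniform on $(0,1)$. As $\theta_{U_n}w_n$ converges jointly to $\sigma\theta_U\e$, the lemma also says that $m$ is distributed as $\gamma_\cA B$ and is independent of $\theta_U\e$.

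Since $\e>0$ on $(0,1)$, the path $\theta_U\e$ attains its minimum only at time $1-U$. It therefore determines $U$, and then $\e=\theta_{1-U}\theta_U\e$. Consequently $m$ is independent of $(\e,U)$, and conditionally on $(\e,U)$ the process $\theta_{1-U}m$ is still distributed as $\gamma_\cA B$. Along our subsequence,
\[
(w_n,r_n)=(w_n,\theta_{1-U_n}\theta_{U_n}r_n)\cv(\sigma\e,\theta_{1-U}m)\overset{(d)}{=}(\sigma\e,\gamma_\cA B).
\]
This limit does not depend on the subsequence, which proves (i).
\end{proof}

\subsection{The contour order}

\begin{proof}[Proof of Theorem \ref{thm:process} (ii)]
We use the time change of \cite[Section 4.2]{The20}. Among its first $\ell\le2n-2$ steps, the contour makes $(\ell+C_\ell)/2$ upward steps, and these are exactly the steps that discover a new vertex. So the number $b_n(t)$ of vertices met by time $\lfloor2nt\rfloor$ satisfies
\[
b_n(t)=nt+\tfrac12C_{2nt}+O(1),\qquad\text{uniformly in }t\in[0,1].
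\]
Vertices are discovered in lexicographical order, so $N^\cA_{2nt}=K^\cA_{b_n(t)}$ and
\[
\frac{N^\cA_{2nt}-nt\mu_\cA}{\sqrt n}=\kappa_n\Big(\frac{b_n(t)}n\Big)+\frac{\mu_\cA}2\,\frac{C_{2nt}}{\sqrt n}+O\Big(\frac1{\sqrt n}\Big).
\]
By Theorem \ref{thm:CW}, both $b_n(t)/n-t$ and $(C_{2nt}-2W_{nt}/\sigma^2)/\sqrt n$ tend to $0$ uniformly, in probability. By (i), $\kappa_n$ has a continuous limit. Thus, up to errors that vanish uniformly in probability, the pair in (ii) equals
\[
\Big(\frac2{\sigma^2}\,w_n(t),\ \kappa_n(t)+\frac{\mu_\cA}{\sigma^2}\,w_n(t)\Big).
\]
Now (ii) follows from (i), jointly with it, because $c_\cA\sigma+\mu_\cA/\sigma=\sum_{i\in\cA}i\mu_i/\sigma$.
\end{proof}

\section{Asymptotic normality of the total counts}

We return to a general set $\cB$ with $\mu_\cB>0$, and to the notation \eqref{eq:g}.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Put $g=(g_{\cA_1},\dots,g_{\cA_d})$ and sum over blocks:
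\[
(X_j,Y_j)=\sum_{\tau_{j-1}<i\le\tau_j}\big(\xi_i-1,\ g(\xi_i)\big),\qquad j\ge1 .
\]
These vectors are i.i.d., and $\E[\tau_1]=1/\mu_\cB$. By Wald's identities they are centered, and their covariance matrix is that of $(\xi-1,g(\xi))$ divided by $\mu_\cB$. So Lemma \ref{lem:key} applies.

The word $(\xi_1,\dots,\xi_{\tau_n})$ is balanced exactly when $S_n=-1$. By Proposition \ref{prop:cyclic}, the law of $M_n$ under $\P_n$ is therefore that of
\[
\sum_{v\in\cT_n^\cB}g(k_v)=\Big(N^{\cA_p}(\cT_n^\cB)-n\frac{\mu_{\cA_p}}{\mu_\cB}+c_{\cA_p}\Big)_{1\le p\le d},
\]
where we used $\sum_v(k_v-1)=-1$. The bound $\E_n|M_n|=O(\sqrt n)$ gives (i). The convergence of $m_n(1)=M_n/\sqrt n$ gives (iii) and the convergence in (ii).

Finally, $\delta_{\cA,\cB}=0$ if and only if $g_\cA$ vanishes on the support of $\mu$, that is, if and only if $f_\cA(i)=c(i-1)$ there for some constant $c$. The case $c=0$ means that $\one_\cA=(\mu_\cA/\mu_\cB)\one_\cB$ on the support. This forces $\mu_\cA/\mu_\cB\in\{0,1\}$, and is equivalent to \eqref{eq:trivial}. If $c\ne0$, then $f_\cA$ is injective on the support. As $f_\cA$ takes at most four values, the support then has at most four points.
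\end{proof}

\begin{ex}\label{ex:degenerate}
Let $\mu$ be the binomial distribution with parameters $(3,1/3)$, and take $\cA=\{0,2\}$ and $\cB=\{2,3\}$. Every tree with outdegrees at most $3$ satisfies $N^{\{0\}}=1+N^{\{2\}}+2N^{\{3\}}$, and hence $N^\cA=2N^\cB+1$. Thus $\delta_{\cA,\cB}=0$ although \eqref{eq:trivial} fails. The number five in Theorem \ref{thm:normal} \textup{(ii)} cannot be lowered.
\end{ex}

\end{document}
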